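# Rate and multifractal exponents of floater clustering in random waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate how fast weak random waves on deep water concentrate floating particles. For floaters that follow the liquid exactly, the rate was known only to be of sixth or higher order in wave amplitude. We show that three waves whose frequencies sum to zero drive a steady compressible drift, and we find its divergence in closed form for arbitrary directions and surface tension. The clustering rate is of exactly sixth order in a frequency band wider than an octave. For gravity waves in a narrower band it is of exactly eighth order. Capillary slip adds an explicit fourth-order term. The wave spectrum then determines the multifractal exponents, and multifractality does not require inertia.

---

Particles confined to a liquid surface move in a compressible two-dimensional flow. When that flow is smooth and random, a small patch of particles loses area at the mean rate $\lambda=-(\lambda_1+\lambda_2)\ge0$, where $\lambda_{1,2}$ are the Lyapunov exponents [1–3]. The concentration tends to a singular measure, whose moments are predicted to scale anomalously [2,4]. Denissenko, Falkovich and Lukaschuk [5] observed such multifractal scaling for floaters in random waves. They also found that the clustering rate in a standing wave grows as the squared amplitude. This is expected for particles that capillarity makes heavier or lighter than the liquid they displace [6,7].

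For random waves, the rate and the exponents have not been expressed through the wave spectrum. Let $\epsilon$ be the root-mean-square slope, and call a floater *ideal* if it follows the liquid exactly. The exponent $\lambda_1$ is of order $\epsilon^4$. At this order $\lambda$ vanishes for Gaussian waves [8], for interacting waves [9], and for the full nonlinear surface velocity [10]. Vucelja and Fouxon [10] concluded that $\lambda$ is of sixth or higher order. To our knowledge, the sixth-order term has been neither computed nor shown to be nonzero. Recent studies of higher-order drift [11] concern the net transport.

Here we obtain that term, together with the contribution of capillary slip:

$$
\lambda=\frac\pi4\int|T_2|^2E_1E_2\,\delta(\omega_1-\omega_2)\,d\mathbf k_1d\mathbf k_2
+\frac\pi8\int|T_3|^2E_1E_2E_3\,\delta(\omega_1+\omega_2-\omega_3)\,d\mathbf k_1d\mathbf k_2d\mathbf k_3 .\tag{1}
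$$

The spectrum $E_j=E(\mathbf k_j)$ is normalized by $\langle\eta^2\rangle=\int E\,d\mathbf k=\int S(\omega)\,d\omega$, where $\eta$ is the elevation. It is piecewise smooth and confined to a finite band of positive frequencies. The kernels are given in (8) and (15), and $T_2=0$ for ideal floaters. We determine exactly when the second term is positive, treat the narrow-band gravity case where it vanishes, and then find the scaling exponents.

The kernels and the statements about their zeros follow algebraically from the equations of motion. Passing from them to $\lambda$ uses the usual hypotheses of weak turbulence, as in [8–10]. The waves are homogeneous and, to leading order, free and Gaussian, and higher-order corrections to correlation functions remain small after integration over time. We do not prove these hypotheses.

Consider potential flow of a deep inviscid liquid of unit density with surface tension $\sigma$. The dispersion law is $\omega^2(k)=kG(k)$, with $G(k)=g+\sigma k^2$. Let $\phi$ be the potential continued to $z=0$, $\mathbf u$ the horizontal velocity at the surface, and $\Lambda=|\nabla|$. To second order,

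$$
\begin{aligned}
\eta_t&=\Lambda\phi+\eta\Lambda^2\phi-\nabla\phi\cdot\nabla\eta,\\
\phi_t+G(\Lambda)\eta&=-\eta\Lambda\phi_t-\tfrac12\big[(\nabla\phi)^2+(\Lambda\phi)^2\big],\\
\mathbf u&=\nabla\phi+\eta\nabla\Lambda\phi .
\end{aligned}\tag{2}
$$

We model a small floater by balancing drag against the tangential force on its excess mass, in the manner of [6,12]. By Euler's equation, the tangential part of gravity minus the liquid acceleration equals the surface gradient of the pressure, $P=-\sigma\Delta\eta+O(\eta^3)$. The floater velocity is therefore

$$
\mathbf v=\mathbf u+\chi\nabla P .\tag{3}
$$

The time $\chi$ is the mobility multiplied by the difference between the floater mass and the displaced mass. We assume $|\chi|\omega\ll1$. The slip disappears for pure gravity waves, in agreement with the force balance in [13]. None of our results for ideal floaters, $\chi=0$, depends on this model.

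We label modes by a wave vector and a *signed* frequency, so a real wave consists of the modes $(\mathbf k,\omega)$ and $(-\mathbf k,-\omega)$. Put $s=-i\omega$ and $\mathbf q=(i\mathbf k,k)$. A mode of amplitude $a$ has potential $sa\,e^{\mathbf q\cdot\mathbf r+st}$, particle displacement $\boldsymbol\xi=a\mathbf q\,e^{\mathbf q\cdot\mathbf r+st}$, and elevation amplitude $ka$. For two modes define

$$
c=\mathbf k_1\cdot\mathbf k_2,\qquad M_{12}=\mathbf q_1\cdot\mathbf q_2=k_1k_2-c,\qquad \kappa=\kappa_{12}=|\mathbf k_1+\mathbf k_2| .
$$

By (2), the coefficients of $a_1a_2$ obey

$$
\begin{aligned}
(s_1+s_2)\eta_{12}-\kappa\phi_{12}&=k_1k_2(k_1+k_2)(s_1+s_2)-M_{12}(s_1k_2+s_2k_1),\\
(s_1+s_2)\phi_{12}+G(\kappa)\eta_{12}&=k_1k_2(\omega_1^2+\omega_2^2)+\omega_1\omega_2M_{12}.
\end{aligned}\tag{4}
$$

Writing $\phi_{12}=(s_1+s_2)b_{12}$, we find

$$
\begin{aligned}
b_{12}&=B_{12}\big/\big[\omega^2(\kappa)-(\omega_1+\omega_2)^2\big],\\
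B_{12}&=k_1k_2\big[\omega_1^2+\omega_2^2-G(\kappa)(k_1+k_2)\big]+M_{12}\Big[\omega_1\omega_2+G(\kappa)\frac{\omega_1k_2+\omega_2k_1}{\omega_1+\omega_2}\Big].
\end{aligned}\tag{5}
$$

For $\sigma=0$ this gives $B_{12}=2\omega_1\omega_2M_{12}$, the classical bound wave [14].

We begin with the steady drift of a pair, $\omega_1=-\omega_2=\omega$, which includes the standing wave. Then $k_1=k_2=k$, and (4) gives

$$
\phi_{12}=0,\qquad \eta_{12}=\frac{\omega^2\kappa^2}{2G(\kappa)} .\tag{6}
$$

To first order, a floater in mode $j$ has horizontal velocity $(s_j+\gamma)\,i\mathbf k_ja_j$, where $\gamma=\chi\sigma k^3$. Its displacement is this velocity divided by $s_j$. Three terms contribute to the drift:

- Evaluating the first-order velocity at the displaced position gives $-c(\omega+\gamma^2/\omega)(\mathbf k_1-\mathbf k_2)$.
- The term $\eta\nabla\Lambda\phi$ gives $\omega k^2(\mathbf k_1-\mathbf k_2)$.
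- The mean pressure $\sigma\kappa^2\eta_{12}$ produces a slip.

Their sum is

$$
\mathbf U_{12}=\Big(\omega M_{12}-\frac{\gamma^2c}{\omega}\Big)(\mathbf k_1-\mathbf k_2)+i\chi\sigma\kappa^2\eta_{12}(\mathbf k_1+\mathbf k_2).\tag{7}
$$

The first term is solenoidal, because $k_1=k_2$. At $\gamma=0$ it is the fluctuating Stokes drift of Herterich and Hasselmann [15]. The divergence per unit product of elevation amplitudes is

$$
T_2=-\frac{\chi\sigma\omega^2\kappa^6}{2k^2G(\kappa)} .\tag{8}
$$

For the standing wave $\eta=A\cos kx\cos\omega t$, Eq. (7) gives

$$
U=-\frac{2\chi\sigma k^3\omega^2A^2}{g+4\sigma k^2}\,\sin2kx .
$$

Heavy floaters go to the antinodes and light ones to the nodes, at a rate proportional to $A^2$, as found in [5–7].

We now turn to random waves. Falkovich and Fouxon [16] expressed $\lambda$ as the time integral of the Lagrangian correlation of $\nabla\cdot\mathbf v$. Expanding their formula to sixth order would require the velocity to fifth order. We avoid this by first subtracting the reversible part of the compression.

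Take any homogeneous random field $\Phi$ and put

$$
n_0=e^{-\Phi},\qquad R=\nabla\cdot\mathbf v-(\partial_t+\mathbf v\cdot\nabla)\Phi .\tag{9}
$$

Then $\partial_tn_0+\nabla\cdot(n_0\mathbf v)=n_0R$. Adding a function of time to $\Phi$, we arrange $\langle n_0\rangle=1$, which implies $\langle n_0R\rangle=0$. Along a trajectory, the logarithm of an area element changes by the increment of $\Phi$ plus $\int R\,dt$. Only the integral accumulates, so $\lambda$ is minus the mean of $R$ over the floaters.

Let $n(t|t')$ solve the continuity equation with $n(t'|t')=n_0(t')$. Differentiating this condition shows that $\partial_{t'}n(t|t')$ solves the same equation with initial value $n_0R$ at time $t'$. Multiply it by $R(t)$, average, and integrate over $t'$. Since $\langle n_0R\rangle=0$, we obtain the exact identity

$$
\lambda(t)\equiv-\langle n(t|0)R(t)\rangle=\int_0^t\big\langle n_0(\mathbf x,t')R(\mathbf x,t')\,R\big(\mathbf X(t|\mathbf x,t'),t\big)\big\rangle\,dt' ,\tag{10}
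$$

where $\mathbf X$ is the trajectory. The choice $\Phi=0$ recovers [16].

Suppose $\Phi$ is chosen so that $R$ starts at order $N$ in the amplitudes. To leading order we may then set $n_0=1$ and $\mathbf X=\mathbf x$ in (10), and use free Gaussian waves. Let $T_N$ be the coefficient in $R$ of a product of $N$ distinct elevation amplitudes. Each signed mode has variance $E\,d\mathbf k/2$. For $t$ beyond the wave correlation time, Wick's theorem gives

$$
\lambda=\frac{\pi}{N!}\sum_{\rm signs}\int|T_N|^2\,\delta\Big(\sum_j\omega_j\Big)\prod_j\frac{E_j\,d\mathbf k_j}{2}+\text{self-contractions}.\tag{11}
$$

For $N=2$ the self-contraction is a constant, which is removed by $\langle n_0R\rangle=0$. For $N=3$ it is linear in the waves and has no weight at zero frequency. For $N=4$ it is a quadratic form, whose spectral density adds a nonnegative amount.

For ideal floaters we can reach $N=3$. With $\Phi=-\Lambda\eta$, Eqs. (2) give

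$$
R=-\eta\Lambda^3\phi+\nabla\eta\cdot\nabla\Lambda\phi+\Lambda(\eta\Lambda^2\phi-\nabla\phi\cdot\nabla\eta)+\nabla\phi\cdot\nabla\Lambda\eta+O(\epsilon^3).
$$

Decompose the instantaneous fields $\eta,\phi$ into modes, so that $\dot a=sa+O(a^2)$. The coefficient of $a_1a_2$ in $R$ is $s_1F_{12}+s_2F_{21}$, where

$$
F_{12}=k_2\big[\kappa(k_1^2+c)-k_1^3-c(k_1+k_2)\big].
$$

Add to $\Phi$ the quadratic form with kernel

$$
\frac{s_1F_{12}+s_2F_{21}}{s_1+s_2}=F_{21}+\omega_1\frac{F_{12}-F_{21}}{\omega_1+\omega_2}.\tag{12}
$$

The difference $F_{12}-F_{21}$ contains the factor $k_1-k_2$, and $\omega'(k)>0$. Hence (12) has no pole at $\omega_1+\omega_2=0$. Its time derivative cancels the quadratic part of $R$, leaving a cubic form with no resonant denominators. This already reproduces the bound $\lambda=O(\epsilon^6)$ of [10].

With slip, we add $\chi\sigma\Lambda^4G(\Lambda)^{-1}\phi$ to $\Phi$ to cancel the new linear term. A quadratic term of order $\chi$ remains. Its cross correlation with the cubic term is of order $\chi\epsilon^6$, which is negligible against $\epsilon^6$. There are two admissible choices of signs in (11) for $N=2$ and six for $N=3$, and we arrive at (1).

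Equation (11) needs $T_N$ only where the frequencies sum to zero, and there it can be read off from a single solution. Superpose $N$ generic modes with $\sum\omega_j=0$ and total wave vector $\mathbf K\ne0$, and keep the term proportional to $a_1\cdots a_N$. The forced response of the liquid at $(\mathbf K,0)$ is steady, since $\omega(K)\neq0$. Thus $\Phi$ stays bounded along trajectories, and $T_N$ is the secular growth rate of the logarithm of area. This rate is the horizontal divergence of the steady Lagrangian drift. For $N=2$ we recover (8).

For $N=3$, introduce

$$
\mathbf p_{12}=\big(i(\mathbf k_1+\mathbf k_2),\kappa_{12}\big),\qquad \mathbf p=(i\mathbf K,K),\qquad N_j=\mathbf p\cdot\mathbf q_j=Kk_j-\mathbf K\cdot\mathbf k_j .
$$

In the next two formulas, gradients and displacements are three-dimensional. Integrating $\dot{\boldsymbol\xi}^{(2)}=\nabla\phi^{(2)}+(\boldsymbol\xi^{(1)}\!\cdot\nabla)\nabla\phi^{(1)}$ gives

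$$
\boldsymbol\xi_{12}=b_{12}\mathbf p_{12}+M_{12}\frac{s_1\mathbf q_1+s_2\mathbf q_2}{s_1+s_2}.
$$

The third-order particle velocity is

$$
\nabla\phi^{(3)}+(\boldsymbol\xi^{(1)}\!\cdot\nabla)\nabla\phi^{(2)}+(\boldsymbol\xi^{(2)}\!\cdot\nabla)\nabla\phi^{(1)}+\tfrac12(\boldsymbol\xi^{(1)}\boldsymbol\xi^{(1)}\!:\!\nabla\nabla)\nabla\phi^{(1)} .
$$

Using $s_1+s_2=-s_3$, its coefficient of $a_1a_2a_3$ at the surface is $\phi_{123}\,\mathbf p+\mathbf V$, with

$$
\mathbf V=\sum_{\rm cyc}\Big\{s_3b_{12}(\mathbf q_3\cdot\mathbf p_{12})(\mathbf q_3-\mathbf p_{12})+\big[s_3M_{13}M_{23}-M_{12}(s_1M_{13}+s_2M_{23})\big]\mathbf q_3\Big\}.\tag{13}
$$

The sum runs over cyclic permutations of $1,2,3$.

The particle stays on a bounded surface, so its steady vertical velocity is zero. This fixes $K\phi_{123}=-V_z$ without solving the third-order boundary conditions. The horizontal divergence is then

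$$
-K^2\phi_{123}+i\mathbf K\cdot\mathbf V=\mathbf p\cdot\mathbf V .
$$

To simplify it, use

$$
\begin{aligned}
2\,\mathbf q_3\cdot\mathbf p_{12}&=(\kappa_{12}+k_3-K)(\kappa_{12}+k_3+K),\\
\mathbf p\cdot(\mathbf q_3-\mathbf p_{12})&=(\kappa_{12}-k_3)(\kappa_{12}+k_3-K),\\
\omega^2(\kappa_{12})-\omega_3^2&=(\kappa_{12}-k_3)\,\Gamma_{12},
\end{aligned}\tag{14}
$$

where $\Gamma_{12}=g+\sigma(\kappa_{12}^2+\kappa_{12}k_3+k_3^2)>0$. The resonant denominator of $b_{12}$ cancels. Collecting the remaining terms by frequency and passing to elevation amplitudes, we obtain

$$
\boxed{\,T_3=\frac{-i}{k_1k_2k_3}\sum_{\rm cyc}\omega_3\Big[M_{13}M_{23}(N_3-N_1-N_2)+\frac{B_{12}}{2\Gamma_{12}}(\kappa_{12}+k_3-K)^2(\kappa_{12}+k_3+K)\Big].}\tag{15}
$$

In (1) this kernel is evaluated on the modes $(\mathbf k_1,\omega_1)$, $(\mathbf k_2,\omega_2)$, $(-\mathbf k_3,-\omega_3)$. Likewise, $T_2$ is evaluated at $\kappa=|\mathbf k_1-\mathbf k_2|$. We derived (15) for nonresonant triads. Both it and the kernel of $R$ are continuous through three-wave resonances, so it holds for capillary waves too.

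Galilean invariance provides a check at arbitrary angles. Take $\sigma=0$ and let wave 1 be very long, so that $k_2\approx k_3\approx k$ and $|\omega_2|\approx|\omega_3|\approx\omega$. Then $N_2-N_3\approx2\omega_1\omega_2(2k-K)/g$ and $2M_{23}\approx4k^2-K^2$. At order $\omega_1k_1$, the two parts of the sum in (15) are

$$
\pm\,g^{-1}\omega_1\omega^2(M_{12}+M_{13})(2k-K)(4k^2-K^2).
$$

They cancel, as they must, because a uniform sweeping velocity cannot compress the surface.

The kernel does not cancel in general. Take three gravity waves running in one direction, with positive frequencies $\omega_3=\omega_1+\omega_2$. Then

$$
K=k_3-k_1-k_2=2\omega_1\omega_2/g,\qquad M_{12}=N_3=0,
$$

and for $j=1,2$ we have $M_{j3}=2k_jk_3$, $N_j=2Kk_j$ and $\kappa_{j3}=k_3-k_j$. The sum in (15) becomes

$$
8K\omega_3k_1k_2k_3\big[k_3(k_1+k_2)-k_1(k_3-k_2)-k_2(k_3-k_1)\big]=16K\omega_3k_1^2k_2^2k_3 .
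$$

Hence $T_3=-16iK\omega_3k_1k_2$. For $\eta=\sum A_j\cos\theta_j$, the steady cubic drift is

$$
U=4\,\omega_3k_1k_2A_1A_2A_3\cos(\theta_1+\theta_2-\theta_3).\tag{16}
$$

The dependence on wave numbers resembles that of the five-wave amplitude in [17] when one wave is very short and acts as a tracer.

This example decides the question for every spectrum. Triads form a connected five-dimensional manifold, parametrized by two frequencies and three directions. The function $iT_3$ is real-analytic there, except where $K$ or some $\kappa_{jl}$ vanishes. These exceptional sets have codimension at least two and do not disconnect the manifold. By (16), $T_3$ is not identically zero for $\sigma=0$. The same is true for any $\sigma>0$, because (15) tends to the gravity kernel for long waves. So $T_3\ne0$ almost everywhere, and

$$
\text{the sixth-order rate is positive if and only if}\quad\iint S(\omega_1)S(\omega_2)S(\omega_1+\omega_2)\,d\omega_1d\omega_2>0 .\tag{17}
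$$

For a spectrum that fills a band $\omega_0<\omega<\omega_m$, the condition is $\omega_m>2\omega_0$, whatever the directional distribution.

For unidirectional gravity waves, (1) reduces to

$$
\lambda=\frac{128\pi}{g^6}\iint\omega_1^6\omega_2^6(\omega_1+\omega_2)^2\,S(\omega_1)S(\omega_2)S(\omega_1+\omega_2)\,d\omega_1d\omega_2 .\tag{18}
$$

For the Phillips spectrum $S=\alpha g^2\omega^{-5}$ in a band with $\omega_m>2\omega_0$, the integral is elementary:

$$
\lambda=\frac{32\pi}{3}\,\alpha^3\,\frac{(\omega_m-2\omega_0)^2(2\omega_m-\omega_0)}{\omega_m^2}.
$$

Take $\alpha=0.0081$, $\omega_0=2\ \mathrm s^{-1}$ and $\omega_m=10\ \mathrm s^{-1}$, so that $\epsilon\approx0.11$. The leading-order clustering time is then about 2.4 hours. The order-of-magnitude estimate in [5], for waves with periods of seconds, was weeks.

It remains to treat ideal floaters on gravity waves with $\omega_m<2\omega_0$. For any three modes in the band, $|\sum\omega_j|\ge2\omega_0-\omega_m>0$. We can therefore absorb their cubic terms into $\Phi$ by dividing by $\sum s_j$, as in (12). The other cubic terms contain a mode outside the band. Such a mode is a bound wave of order $\epsilon^2$, so $R$ is quartic and $\lambda=O(\epsilon^8)$. By (11), to leading order,

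$$
\lambda\ge\frac{\pi}{64}\int|T_4|^2\,\delta(\omega_1+\omega_2-\omega_3-\omega_4)\prod_{j=1}^4E_j\,d\mathbf k_j .\tag{19}
$$

The kernel $T_4$ is a rational function of the frequencies and of the lengths of partial sums of wave vectors. The sets where those lengths vanish again have codimension at least two in the connected manifold of quartets. Thus one regular quartet with $T_4\ne0$, in any band, implies that $T_4\ne0$ almost everywhere.

We find such a quartet among collinear waves, using the complex Lagrangian equations (see, e.g., [18]). This also checks (16) independently. Set $g=1$. Write the position of the surface particle with label $y$ as $Z=x+iz=y+if$, with $\bar Z=y-ih$. Constant surface pressure and analyticity of the complex velocity require

$$
\mathrm{Re}\big[(Z_{tt}+i)\bar Z_y\big]=0,\qquad \int\bar Z_{ty}\,e^{-i\nu Z}dy=0\quad(\nu>0).
$$

For a set $I$ of modes, let $k_I$ and $\omega_I$ be the sums of their signed wave numbers and frequencies. Let $f_I,h_I$ be the coefficients of $\prod_{j\in I}A_je^{i(k_jy-\omega_jt)}$. The two conditions become

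$$
(k_I-\omega_I^2)f_I+(k_I+\omega_I^2)h_I=\sum_{I'\sqcup I''=I}\big(\omega_{I'}^2k_{I''}+\omega_{I''}^2k_{I'}\big)f_{I'}h_{I''},\tag{20}
$$

$$
\sum_{I'\subseteq I}\omega_{I'}k_{I'}h_{I'}\,\big[e^{|k_I|f}\big]_{I\setminus I'}=0\qquad(k_I>0).\tag{21}
$$

For $k_I<0$, exchange $f$ and $h$ in (21). When $\omega_I=0$, the product $\omega_If_I$ is replaced by the drift $U_I$.

A mode with positive frequency has $(f,h)=(1,0)$, and its conjugate has $(0,1)$. Pairs of equal sign give zero. A pair with frequencies $\omega,-\omega'$ gives

$$
(f,h)=(\omega,-\omega')\,\frac{\min(\omega^2,\omega'^2)}{\omega-\omega'} .
$$

For the triad $\omega_1,\omega_2,-\omega_3$, Eq. (21) yields

$$
U_{123}=\omega_1^3h_{23}+\omega_2^3h_{13}=2\omega_3\omega_1^2\omega_2^2 .
$$

Adding the complex conjugate reproduces (16).

Now take four modes with frequencies $3,3,-2,-4$ and wave numbers $9,9,-4,-16$. No partial sum is resonant, and the total wave number is $-2$. Equations (20) and (21) give the following values, which are symmetric under $1\leftrightarrow2$:

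| $I$ | 13 | 14 | 123 | 124 | 134 |
|---|---|---|---|---|---|
| $k_I$ | 5 | −7 | 14 | 2 | −11 |
| $\omega_I$ | 1 | −1 | 4 | 2 | −3 |
| $f_I$ | 12 | −27 | 312 | 996 | −56 |
| $h_I$ | −8 | 36 | −8 | −316 | −256 |

Equation (21) for the full set then reads

$$
U_{1234}=54\,[-256+2(36-8)]+2\,[60\cdot36+189\cdot8]+56\cdot312+4\cdot996=18000 .
$$

This drift is nonzero and varies along the surface, so $T_4\neq0$. Every band contains a positive measure of quartets, and the right side of (19) is positive. The rate in a band narrower than an octave is therefore of exactly eighth order.

We can now find the multifractal exponents, defined as in [5] by $\langle n_r^m\rangle\propto r^{\zeta_m}$, where $n_r$ is the amount of floaters in a circle of radius $r$. Let the waves be isotropic. Two waves of equal frequency at an angle $\theta$ produce, by (7), a drift vorticity of magnitude

$$
8\omega k^2\sin(\theta/2)\cos^3(\theta/2)
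$$

per unit product of elevation amplitudes, up to a relative correction $O(\chi^2\omega^2)$. The angular mean of $\sin^2(\theta/2)\cos^6(\theta/2)$ is $5/128$. The same Wick average as in (11) gives the time integral of the vorticity correlation:

$$
W=\frac{5\pi}{8}\int\omega^2k^4S^2(\omega)\,d\omega .\tag{22}
$$

The stretching time $1/W\propto\epsilon^{-4}$ far exceeds the wave correlation time. The drift gradients therefore act as isotropic white noise, as in the Kraichnan model [3]. For each Fourier mode, the squares of the two strain components sum to one quarter of the squared vorticity plus one quarter of the squared divergence. Each component thus has integrated correlation $(W+\lambda)/8$. The Lyapunov exponents and the degree of compressibility are

$$
\lambda_{1,2}=\pm\frac{W+\lambda}{4}-\frac\lambda2,\qquad \wp=\frac{\lambda}{W+\lambda}.\tag{23}
$$

For the two-dimensional Kraichnan model, Bec, Gawędzki and Horvai [4] obtained the exponents by a scaling argument and confirmed them numerically. For $\wp\le1/6$, their result in our notation is

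$$
\zeta_m=1+\frac{2(m-1)+\sqrt{(1+2\wp)^2-8\wp(m-1)^2}}{1+2\wp}.\tag{24}
$$

It holds up to $m=1+\tfrac12\sqrt{1+1/(2\wp)}$, beyond which $\zeta_m$ is constant. Equations (1) and (22) supply its only parameter. Since $\wp\ll1$ here, at fixed $m$ we have

$$
\zeta_m\simeq2m-\frac{4\lambda}{W}\,m(m-1),\tag{25}
$$

which is the parabolic law of weakly compressible flows [19]. The information dimension is $2-4\lambda/W$ and the correlation dimension is $2-8\lambda/W$. They differ whenever $\lambda>0$, so even ideal floaters form a multifractal. The departure from $\zeta_m=2m$ follows one of three amplitude laws:

| Floaters and waves | $\lambda$ | $2m-\zeta_m$ |
|---|---|---|
| Capillary slip dominant | $\chi^2\epsilon^4$ | independent of $\epsilon$ |
| Ideal floaters, band wider than an octave | $\epsilon^6$ | $\epsilon^2$ |
| Ideal floaters, gravity waves, band narrower than an octave | $\epsilon^8$ | $\epsilon^4$ |

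For isotropic capillary waves, (8) gives $|T_2|=8|\chi|\omega^2k^2\sin^4(\theta/2)$. The angular mean of $\sin^8(\theta/2)$ is $35/128$, so the slip contribution is

$$
\lambda=\frac{35\pi}{8}\,\chi^2\int\omega^4k^4S^2\,d\omega .
$$

In a narrow band this yields $\zeta_m\simeq2m-28\,\chi^2\omega^2\,m(m-1)$.

These formulas give the rate for the spectrum present at a given time. Ideal floaters cluster more slowly than nonlinear transfer changes the spectrum, so their total compression is the integral of $\lambda$ over that evolution. In particular, the eighth-order law lasts only while the band stays narrow. Forcing, viscosity, currents, caustics and interactions between floaters are not included. The driven cell of [5] contains only a few modes, and we do not fit its data.

The octave threshold (17) and the drift (16) can both be tested in a wave tank. Three waves whose frequencies sum to zero in the frame of the drifting particles should gather floaters into stripes, with a spacing $\pi g/(\omega_1\omega_2)$ and at a rate cubic in amplitude, whatever the wetting properties of the particles.
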